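\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\one}{\mathbf 1}
\newcommand{\E}{\mathcal E}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{The Dmitriev--Dynkin theorem for complete spectra\\ of stochastic matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Karpelevi\v{c} region locates one eigenvalue of a stochastic matrix of order $n$. We prove sharp restrictions on several eigenvalues taken together. For a nonreal eigenvalue $\lambda$, consider the angle between the segment from $1$ to $\lambda$ and the tangent to the unit circle at $1$. For any $k$ eigenvalues in the upper half-plane, these angles sum to at least $\pi k(k+1)/(2n)$. The bound is attained for every $n$ and every $k\le(n-1)/2$, and only by convex combinations of the identity and an $n$-cycle. The case $k=1$ is the 1946 theorem of Dmitriev and Dynkin. Applying the bound to matrix powers gives a counting version of the Karpelevi\v{c} theorem: each gap between the region of order $N$ and the unit circle holds fewer than $8n/N$ eigenvalues, which is optimal up to a constant factor. In particular, a nonreal eigenvalue of multiplicity $k$ needs, up to a constant factor, $k$ times as many states as a simple one. The proof uses the Alexandrov--Fenchel inequality to compare an arbitrary chain with a weighted path.
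\end{abstract}

\section{Introduction}
\label{sec:introduction}

The Karpelevi\v{c} region $\Theta_n$ records where a single eigenvalue of a stochastic matrix of order $n$ can lie \cite{Karpelevic,Ito}. It does not say how many eigenvalues can be near its boundary at the same time. That question belongs to the nonnegative inverse eigenvalue problem, which concerns complete lists of eigenvalues \cite{NIEP}. Verbeken and Ginis \cite{VGToeplitz} recently showed how far apart the two problems are. Starting from circulant matrices, they recover $\Theta_n$ by freeing about half of the rows, whereas recovering every complete spectrum leaves at most one row in place. We ask which parts of the description of $\Theta_n$ extend to several eigenvalues, and in what form.

All stochastic matrices below have nonnegative entries and row sums $1$. Eigenvalues are counted with algebraic multiplicity. We label the states $0,\ldots,n-1$, write $\one$ for the all-ones vector, and let $C_n$ be the cyclic permutation matrix with $(C_nx)_i=x_{i+1\bmod n}$. The convex hull $H_n$ of the $n$th roots of unity is the eigenvalue region of the stochastic circulant matrices of order $n$. Arguments $\Arg z$ are taken in $(-\pi,\pi]$.

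For a nonreal point $\lambda$ of the closed unit disc, put
\[
 \psi(\lambda)=\frac\pi2-|\Arg(1-\lambda)|\in\Bigl(0,\frac\pi2\Bigr).
\]
This is the angle between the segment $[1,\lambda]$ and the vertical line through $1$. A small angle describes a mode that oscillates many times before it decays. The angle is constant along segments issuing from $1$, and $\psi(e^{2\pi ij/n})=\pi j/n$ for $1\le j<n/2$. Dmitriev and Dynkin \cite{DD} proved that $\psi(\lambda)\ge\pi/n$ for every nonreal $\lambda\in\Theta_n$. Our main result extends their theorem to the whole spectrum.

\begin{theorem}[Joint angle bound]
\label{thm:main}
Let $\lambda_1,\ldots,\lambda_k$ be $k\ge1$ eigenvalues with positive imaginary part of a stochastic matrix $P$ of order $n$. Then
\begin{equation}
 \sum_{j=1}^k\psi(\lambda_j)\ge\sum_{j=1}^k\frac{\pi j}{n}
 =\frac{\pi k(k+1)}{2n}.
 \label{eq:main}
\end{equation}
Equality holds if and only if, after relabelling the states,
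$P=(1-\alpha)I+\alpha C_n$ with $0<\alpha\le1$, and the chosen eigenvalues are $1-\alpha+\alpha e^{2\pi ij/n}$ for $1\le j\le k$.
\end{theorem}

Thus one circulant matrix is extremal for all $k$ at once. The sums in \eqref{eq:main} cannot be compared term by term. For example, $z^5-\varepsilon z^2-(1-\varepsilon)$ is the characteristic polynomial of a stochastic companion matrix. At $\varepsilon=0$, the angle of its root $e^{i\vartheta}$ in the upper half-plane has derivative $(\sin\vartheta+\sin2\vartheta)/5$. This is negative for $\vartheta=4\pi/5$, so the second angle falls below $2\pi/5$ while the first one rises.

Our second result concerns the entire unit circle. Fix $N\ge2$, and take consecutive fractions of the Farey sequence of order $N$, with denominators $q<s$. They determine two roots of unity and an open sector between the rays through them. We call the part of the closed unit disc that lies in this sector and outside $H_1\cup\dots\cup H_N$ a \emph{gap of order $N$}. Since $H_1\cup\dots\cup H_N\subseteq\Theta_N$, the gap contains all points of the disc in this sector that lie beyond the Karpelevi\v{c} boundary arc of order $N$.

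\begin{theorem}[Number of eigenvalues in a gap]
\label{thm:gaps}
If a stochastic matrix of order $n$ has $k\ge1$ eigenvalues in one gap of order $N$, then
\[
 n>\frac{(k+1)(N+1)}{8}.
\]
For every gap of order $N$ and every $k\ge1$, some stochastic matrix of order less than $2kN$ has $k$ eigenvalues that lie in this gap and outside $\Theta_N$.
\end{theorem}

The restriction to one gap is necessary. For a prime $n>N$, all $n-1$ nontrivial eigenvalues of $C_n$ lie outside $\Theta_N$.

Kellogg and Stephens \cite{KS} refined the Dmitriev--Dynkin bound in terms of the longest cycle of the graph, and O'Cinneide \cite{OC} used it to bound the order of a phase-type distribution. Verbeken and Ginis bound the approach angle at the other roots of unity \cite[Theorem~3.2]{VGToeplitz}. Each of these results concerns one eigenvalue at a time. The standard joint conditions are polynomial inequalities in power sums or characteristic coefficients, such as those of Loewy and London \cite{LL}, Johnson \cite{Johnson} and Holtz \cite{Holtz}. Complete spectra in orders four and five are studied in \cite{VGSmall}. We know of no earlier sharp bound on the angles of $k\ge2$ eigenvalues in general order.

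The proof of Theorem~\ref{thm:main} has three steps. In Section~\ref{sec:phases}, we bound the eigenvalue angles by the phases of a matrix built from the stationary flow of the chain. These phases can be read off from the zeros of one polynomial. In Section~\ref{sec:trees}, we express its coefficients through mixed volumes and deduce that they are log-concave. In Section~\ref{sec:paths}, we show that every polynomial with positive log-concave coefficients is the determinant of a pencil of two weighted paths. The phases of a path are explicit, and they are most spread out when its weights are equal.

Several ingredients come from earlier work. The inequalities for phases in Lemma~\ref{lem:phases} are those of Wang, Chen, Khong and Qiu \cite{WCKQ}, who build on Horn and Steinberg \cite{HS}. Phases of graph Laplacians appear in \cite{WCQ}, and the cycle decomposition in Section~\ref{sec:equality} follows the treatment of one eigenvalue by Ohga, Ito and Kolchinsky \cite{OIK}. Our polynomial is the weighted Alexander polynomial of an Eulerian digraph, introduced by Murasugi and Stoimenow \cite{MS}. Its log-concavity in the planar case arising from special alternating links is due to Hafner, M\'esz\'aros and Vidinas \cite{HMV}. The general case belongs to recent work on flat vector arrangements, see \cite{KMP}, and we claim no novelty for Proposition~\ref{prop:logconcave}. We include a proof for real weights that adapts the mixed-volume method of Berget, Spink and Tseng \cite{BST}. The comparison with paths in Section~\ref{sec:paths} is a log-concave counterpart of the inequalities of Obrechkoff and of Eremenko and Fryntov for nonnegative coefficients \cite{EF}.

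Section~\ref{sec:equality} determines the cases of equality, and Section~\ref{sec:gaps} proves Theorem~\ref{thm:gaps}. Section~\ref{sec:inverse} applies the angle bound to the inverse eigenvalue problem. It determines, up to a logarithmic factor, how many states a continuous-time chain needs to have prescribed nonreal eigenvalues. Appendix~\ref{app:example} shows that \eqref{eq:main} does not follow from the trace inequalities and the Karpelevi\v{c} theorem.

We begin by reducing to irreducible matrices.

\begin{proposition}
\label{prop:reduction}
Suppose that \eqref{eq:main} holds for all irreducible stochastic matrices. Then it holds for every nonnegative matrix of order $n$ with spectral radius at most $1$, and it is strict if that matrix is reducible.
\end{proposition}
\begin{proof}
Distribute the $k$ eigenvalues among the irreducible diagonal blocks of the Frobenius normal form. Discard the blocks that receive none. Let block $i$ have order $n_i$ and Perron root $0<\rho_i\le1$, and let it receive $k_i$ eigenvalues. After division by $\rho_i$, this block is diagonally similar to an irreducible stochastic matrix. Its nonreal eigenvalues satisfy $0<\rho_i-\re\lambda\le1-\re\lambda$, so $\psi(\lambda)\ge\psi(\lambda/\rho_i)$. Hence
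\[
 \frac2\pi\sum_{j=1}^k\psi(\lambda_j)
 \ge\sum_i\frac{k_i^2}{n_i}+\sum_i\frac{k_i}{n_i}
 \ge\frac{k^2}{n}+\frac kn,
\]
by the Cauchy--Schwarz inequality and $\sum_in_i\le n$. For a reducible matrix, every $n_i$ is less than $n$, and the last inequality is strict.
\end{proof}

\section{Stationary flows and phases}
\label{sec:phases}

Write a complex matrix of order $d$ as $F=S+iK$, with $S$ and $K$ Hermitian. We call $F$ \emph{accretive} if $S$ is positive definite. Its \emph{phases}
\[
 \frac\pi2>\phi_1(F)\ge\dots\ge\phi_d(F)>-\frac\pi2
\]
are the angles whose tangents are the eigenvalues of $S^{-1/2}KS^{-1/2}$. They depend continuously on $F$, and they are unchanged by a congruence $F\mapsto X^*FX$ with $X$ invertible. The phases of $F^*$ are the negatives of those of $F$. A positive definite matrix has all phases equal to $0$.

\begin{lemma}
\label{lem:phases}
Let $F$ and $G$ be accretive matrices of order $d$.
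\begin{enumerate}
\item[(a)] If $X$ is a $d\times k$ matrix of rank $k$, then $X^*FX$ is accretive and $\phi_j(X^*FX)\le\phi_j(F)$ for $1\le j\le k$.
\item[(b)] The eigenvalues $z_1,\ldots,z_d$ of $G^{-1}F$ avoid $(-\infty,0]$, and
\[
 \sum_{j=1}^d\Arg z_j=\sum_{j=1}^d\bigl(\phi_j(F)+\phi_j(G^*)\bigr).
\]
\item[(c)] The arguments of any $k$ of these eigenvalues sum to at most $\sum_{j=1}^k\bigl(\phi_j(F)+\phi_j(G^*)\bigr)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is the Courant--Fischer principle for the quotient $x^*Kx/x^*Sx$.

For (b), an eigenvalue with eigenvector $x$ equals $x^*Fx/x^*Gx$. Numerator and denominator lie in the open right half-plane, so the quotient avoids $(-\infty,0]$. Both sides of the asserted identity are therefore continuous on the convex set of accretive pairs $(F,G)$. They agree modulo $2\pi$, because
\[
 \det F=\det S\,\prod_{j=1}^d\bigl(1+i\tan\phi_j(F)\bigr)
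\]
and $1/\det G$ has the same argument as $\det G^*$. Both vanish at $F=G=I$, so they agree everywhere.

For (c), Schur triangularisation gives $X$ of rank $k$ with $FX=GXT$, where $T$ is triangular and has the chosen eigenvalues on its diagonal. Then $T=(X^*GX)^{-1}(X^*FX)$. Apply (b) to these two matrices of order $k$, and then apply (a).
\end{proof}

Let $P$ be an irreducible stochastic matrix of order $n\ge3$, with stationary distribution $\nu>0$. Put
\[
 d=n-1,\qquad D=\diag(\nu),\qquad L=D(I-P),\qquad
 J_{ij}=\nu_iP_{ij}\quad(i\ne j).
\]
The number $J_{ij}$ is the stationary flow along the arc $i\to j$. We call a real function on the arcs a \emph{circulation} if its net outflow is zero at every state. Stationarity says that $J$ is a circulation. The off-diagonal entries of $L$ are $-J_{ij}$, and $L\one=L^{\mathsf T}\one=0$. Consequently,
\[
 \re(x^*Lx)=\frac12\sum_{i\ne j}J_{ij}|x_i-x_j|^2,
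\]
which is positive unless $x$ is constant.

Let $L_0$ be obtained by deleting row and column $0$ of $L$. This matrix is accretive. For $x\in\mathbb C^n$, define $\widehat x\in\mathbb C^d$ by $\widehat x_i=x_i-x_0$. Since $L$ annihilates constants on both sides, $x^*Ly=\widehat x^{\,*}L_0\widehat y$. Finally, put
\begin{equation}
 \Delta(t)=\det(tL_0+L_0^{\mathsf T})
 =\det(L_0+tL_0^{\mathsf T})=\sum_{j=0}^dc_jt^j.
 \label{eq:delta}
\end{equation}
The two determinants agree by transposition, so $c_j=c_{d-j}$.

\begin{proposition}
\label{prop:phases}
Any $k$ eigenvalues $\lambda_1,\ldots,\lambda_k$ of $P$ with positive imaginary part satisfy
\begin{equation}
 \sum_{j=1}^k\Bigl(\frac\pi2-\psi(\lambda_j)\Bigr)
 \le\sum_{j=1}^k\phi_j(L_0).
 \label{eq:angles-phases}
\end{equation}
The zeros of $z\mapsto\Delta(-z)$ are $e^{2i\phi_j(L_0)}$, $1\le j\le d$.
\end{proposition}
\begin{proof}
The numbers $1-\overline{\lambda_j}$ are eigenvalues of $I-P$, with arguments $\pi/2-\psi(\lambda_j)$. Choose an $n\times k$ matrix $X$ of rank $k$ with $(I-P)X=XT$, where $T$ is triangular with these diagonal entries. As $T$ is invertible, $\nu^{\mathsf T}X=0$. The column space of $X$ therefore contains no nonzero constant vector. Applying $x\mapsto\widehat x$ to each column gives a matrix $\widehat X$ of rank $k$, and
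\[
 \widehat X^*L_0\widehat X=X^*LX=(X^*DX)T.
\]
The matrix $X^*DX$ is positive definite. Parts (b) and (a) of Lemma~\ref{lem:phases} give
\begin{equation}
 \sum_{j=1}^k\Bigl(\frac\pi2-\psi(\lambda_j)\Bigr)
 =\sum_{j=1}^k\phi_j(X^*LX),\qquad
 \phi_j(X^*LX)\le\phi_j(L_0).
 \label{eq:compression}
\end{equation}
This proves \eqref{eq:angles-phases}.

Write $L_0=S+iK$ and $\phi_j=\phi_j(L_0)$. Since $L_0$ is real, $L_0^{\mathsf T}=S-iK$. Thus
\[
 \Delta(-z)=\det S\,\prod_{j=1}^d
 \bigl[(1+i\tan\phi_j)-z(1-i\tan\phi_j)\bigr],
\]
and the $j$th factor vanishes at $z=e^{2i\phi_j}$.
\end{proof}

\section{Spanning trees and mixed volumes}
\label{sec:trees}

Any nonnegative circulation $J$ defines a matrix $L$ with off-diagonal entries $-J_{ij}$ and zero row sums, and hence a polynomial \eqref{eq:delta}. We now prove the one property of its coefficients that we need.

\begin{proposition}
\label{prop:logconcave}
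Let $J$ be a nonnegative circulation on $n\ge3$ states whose positive arcs form a strongly connected graph. Then $c_0,\ldots,c_d$ are positive, and $c_j^2\ge c_{j-1}c_{j+1}$ for $0<j<d$.
\end{proposition}

Let $\E$ be the set of all $n(n-1)$ arcs between distinct states. A \emph{spanning tree} is a set $T\subset\E$ of $d$ arcs that forms a tree when directions are ignored. Write $l(T)$ for the number of its arcs that point towards state $0$, and put $J(T)=\prod_{e\in T}J_e$. The matrix $tL+L^{\mathsf T}$ has zero row sums and off-diagonal entries $-(tJ_{ij}+J_{ji})$. The directed matrix-tree theorem therefore gives
\begin{equation}
 c_j=\sum_{l(T)=j}J(T).
 \label{eq:trees}
\end{equation}

For polytopes $K_1,\ldots,K_r\subset\mathbb R^r$, the mixed volume $V(K_1,\ldots,K_r)$ is the coefficient of $y_1\cdots y_r$ in the polynomial $\vol(y_1K_1+\dots+y_rK_r)$. It is symmetric and invariant under translating each polytope. It vanishes if one polytope is a point or if their sum has dimension less than $r$. We use two published results.

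The first is the Alexandrov--Fenchel inequality \cite[Theorem~7.3.1]{Schneider}. For polytopes $K,K'$ and a list $\Gamma$ of $r-2$ further polytopes,
\begin{equation}
 V(K,K',\Gamma)^2\ge V(K,K,\Gamma)\,V(K',K',\Gamma).
 \label{eq:AF}
\end{equation}
The second concerns hypersimplices. For $1\le h\le r$, take the convex hull of the vectors in $\{0,1\}^{r+1}$ with exactly $h$ ones. Let $\Sigma_h\subset\mathbb R^r$ be its image when one coordinate is omitted. Postnikov \cite[Theorem~16.3]{Postnikov} proves that
\begin{equation}
 V(\Sigma_{h_1},\ldots,\Sigma_{h_r})=h_1h_2\cdots h_r
 \qquad\text{if }h_1\le\dots\le h_r\text{ and }h_i\le i\text{ for all }i.
 \label{eq:eulerian}
\end{equation}
Any mixed volume of hypersimplices is unchanged when every index $h$ is replaced by $r+1-h$, since this reflects all the polytopes in a point.

Assume for now that $J_e>0$ for every $e\in\E$. Put $r=|\E|-n\ge3$ and
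\[
 W=\{w\in\mathbb R^{\E}:(J_ew_e)_{e\in\E}\text{ is a circulation}\}.
\]
This space has dimension $r+1$. It contains the all-ones vector, precisely because $J$ is a circulation. Extend that vector to a basis of $W$ by $w^{(1)},\ldots,w^{(r)}$, and attach to each arc the point
\[
 a_e=(w^{(1)}_e,\ldots,w^{(r)}_e)\in\mathbb R^r.
\]
There is a constant $\kappa>0$ such that, for every spanning tree $T$,
\begin{equation}
 \bigl|\det\,(1,a_e)_{e\in\E\setminus T}\bigr|=\kappa J(T).
 \label{eq:cotree}
\end{equation}
Indeed, the fundamental cycles of any spanning tree form a basis of the lattice of integer circulations. Hence the matrix of one fixed such basis has determinant $\pm1$ on the rows outside any spanning tree. The matrix with rows $(1,a_e)$ arises from it by a fixed change of basis and by dividing row $e$ by $J_e$. The determinant in \eqref{eq:cotree} is therefore a constant multiple of $\prod_{e\notin T}J_e^{-1}$, and so of $J(T)$.

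For $1\le h<|\E|$, define
\[
 Z_h=\conv\Bigl\{\sum_{e\in U}a_e:U\subset\E,\ |U|=h\Bigr\}.
\]

\begin{lemma}
\label{lem:mixed}
Let $1\le h_1,\ldots,h_r<|\E|$, and suppose that the distinct values among the $h_i$ are consecutive integers. Then
\[
 V(Z_{h_1},\ldots,Z_{h_r})
 =\kappa\sum_lc_l\,V(\Sigma_{h_1-l},\ldots,\Sigma_{h_r-l}),
\]
where $l$ runs over the integers in $[0,d]$ with $1\le h_i-l\le r$ for all $i$.
\end{lemma}
\begin{proof}
Choose $\eta\in\mathbb R^{\E}$ so that the flow $(J_e\eta_e)$ has net outflow $1$ at every state other than $0$. For $\xi\in\mathbb R^r$, put
\[
 w_e(\xi)=\langle\xi,a_e\rangle+\eta_e.
\]
Every flow with these net outflows has the form $J_e(w_e(\xi)-b)$ for exactly one pair $(\xi,b)\in\mathbb R^r\times\mathbb R$.

Consider a level set $B=\{e:w_e(\xi)=b\}$. The flow belonging to $(\xi,b)$ is supported on $\E\setminus B$. These arcs connect all states, since a component avoiding state $0$ would have positive net outflow. Hence $|B|\le r+1$, with equality exactly when $T=\E\setminus B$ is a spanning tree. Conversely, a spanning tree supports exactly one flow with the prescribed outflows. That flow is positive on the arcs pointing towards $0$ and negative on the other arcs of the tree. Thus each spanning tree $T$ determines one pair $(\xi,b)$, with level set $\E\setminus T$ and with exactly $l(T)$ values $w_e(\xi)$ larger than $b$.

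Let $Z_h(\xi)$ be the convex hull of the sums $\sum_{e\in U}a_e$ over the $h$-element sets $U$ that maximise $\sum_{e\in U}w_e(\xi)$. Replacing $a_e$ by $(a_e,\eta_e)$ lifts each $Z_h$ to $\mathbb R^{r+1}$. For positive $y_1,\ldots,y_r$, the upper faces of the Minkowski sum of the lifted polytopes project to a subdivision of $\sum_iy_iZ_{h_i}$ with cells $\sum_iy_iZ_{h_i}(\xi)$. The cells of dimension $r$ correspond bijectively to a finite set of vectors $\xi$, which does not depend on $y$. Adding their volumes and comparing coefficients gives
\begin{equation}
 V(Z_{h_1},\ldots,Z_{h_r})
 =\sum_\xi V\bigl(Z_{h_1}(\xi),\ldots,Z_{h_r}(\xi)\bigr).
 \label{eq:subdivision}
\end{equation}

Fix a nonzero term, and arrange the values $w_e(\xi)$ in decreasing order. The polytope $Z_h(\xi)$ is a point unless the values in positions $h$ and $h+1$ coincide. Since the $h_i$ fill an interval of integers, all positions $h_i$ and $h_i+1$ belong to one level set $B$. Let $l$ be the number of larger values. Then $1\le h_i-l<|B|$, and $Z_{h_i}(\xi)$ is a translate of
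\[
 \conv\Bigl\{\sum_{e\in U}a_e:U\subset B,\ |U|=h_i-l\Bigr\}.
\]
The sum of these polytopes has dimension at most $|B|-1$, so $|B|=r+1$. Therefore $T=\E\setminus B$ is a spanning tree, and $l=l(T)$. Up to translations, the polytopes are the images of the $\Sigma_{h_i-l}$ under one linear map. By \eqref{eq:cotree}, this map multiplies volumes by $\kappa J(T)$. The term thus equals
\[
 \kappa J(T)\,V(\Sigma_{h_1-l},\ldots,\Sigma_{h_r-l}).
\]
Conversely, each spanning tree with $1\le h_i-l(T)\le r$ for all $i$ gives such a term. Different trees give different vectors $\xi$, because $B$ is the level set containing position $h_1$. Formula \eqref{eq:trees} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:logconcave}]
Suppose first that every $J_e$ is positive. Stars centred at state $0$ show that every $c_j$ is positive. Fix $0<j<d$, and put
\[
 K=Z_{j+1},\qquad K'=Z_{j+r},\qquad
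 \Gamma=(Z_{j+2},\ldots,Z_{j+r-1}).
\]
Apply Lemma~\ref{lem:mixed} to the three mixed volumes in \eqref{eq:AF}. The resulting lists of hypersimplex indices, and their mixed volumes from \eqref{eq:eulerian} and reflection, are
\[
\begin{array}{c|c|c|c}
 &l&\text{indices }h_i-l&\text{mixed volume}\\ \hline
 V(K,K',\Gamma)&j&1,2,\ldots,r&r!\\
 V(K,K,\Gamma)&j&1,1,2,\ldots,r-1&(r-1)!\\
 &j-1&2,2,3,\ldots,r&(r-1)\,(r-1)!\\
 V(K',K',\Gamma)&j&2,\ldots,r-1,r,r&(r-1)!\\
 &j+1&1,\ldots,r-2,r-1,r-1&(r-1)\,(r-1)!
\end{array}
\]
After division by $(\kappa(r-1)!)^2$, inequality \eqref{eq:AF} becomes the first inequality in
\[
 r^2c_j^2\ge\bigl(c_j+(r-1)c_{j-1}\bigr)\bigl(c_j+(r-1)c_{j+1}\bigr)
 \ge\bigl(c_j+(r-1)\sqrt{c_{j-1}c_{j+1}}\bigr)^2.
\]
The second is the Cauchy--Schwarz inequality. Taking square roots gives $c_j\ge\sqrt{c_{j-1}c_{j+1}}$. Since $c_0=c_d$, it also follows that $c_j\ge c_0$ for all $j$.

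In general, apply this to the circulation $J_e+\varepsilon$ and let $\varepsilon\downarrow0$. Both families of inequalities pass to the limit. Strong connectivity provides a spanning tree of positive weight with all arcs pointing away from $0$. Hence $c_j\ge c_0>0$.
\end{proof}

\section{Log-concave coefficients and weighted paths}
\label{sec:paths}

We now bound the arguments of the zeros of $\Delta$ using only Proposition~\ref{prop:logconcave}. Throughout this section, $d\ge2$ and $n=d+1$. For $b\in\mathbb R^{d-1}$, let $U_b$ be the matrix of order $d$ with superdiagonal $b_1,\ldots,b_{d-1}$ and zeros elsewhere. We write $U=U_{\one}$.

\begin{lemma}
\label{lem:path}
If $0<b_j\le1$ for all $j$, then $I-U_b$ is accretive. For $1\le k\le d/2$,
\[
 \sum_{j=1}^k\phi_j(I-U_b)\le\sum_{j=1}^k\Bigl(\frac\pi2-\frac{\pi j}{n}\Bigr),
\]
and equality holds only if $b=\one$.
\end{lemma}
\begin{proof}
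Let $\tau_1(b)\ge\dots\ge\tau_d(b)$ be the eigenvalues of the symmetric tridiagonal matrix $T_b=(U_b+U_b^{\mathsf T})/2$. For positive $b_j$, they are distinct and symmetric about $0$. In particular, $\tau_k(b)>0$. For equal weights, $\tau_j(\one)=\cos(\pi j/n)$.

By Ky Fan's maximum principle, $\tau_1(b)+\dots+\tau_h(b)$ is a convex function of $b$. It is unchanged when any $b_j$ changes sign, because this is a diagonal similarity. Its maximum on the cube $[-1,1]^{d-1}$ is therefore attained at $\one$:
\begin{equation}
 \sum_{j=1}^h\tau_j(b)\le\sum_{j=1}^h\tau_j(\one)\qquad(1\le h\le d).
 \label{eq:kyfan}
\end{equation}
The case $h=1$ gives $|\tau_j(b)|<1$ for all $j$. The Hermitian part $I-T_b$ of $F=I-U_b$ is thus positive definite.

Write $F=S+iK$. An angle $\phi\in(-\pi/2,\pi/2)$ is a phase of $F$ exactly when the matrix
\[
 \cos\phi\,K-\sin\phi\,S
 =\frac{e^{-i\phi}F-e^{i\phi}F^*}{2i}
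 =\frac i2\bigl(e^{-i\phi}U_b-e^{i\phi}U_b^{\mathsf T}\bigr)-\sin\phi\,I
\]
is singular. The first term on the right is Hermitian and tridiagonal, with zero diagonal and off-diagonal moduli $b_j/2$. A diagonal unitary similarity turns it into $T_b$. The $d$ distinct angles $\arcsin\tau_j(b)$ are therefore phases, and so
\[
 \phi_j(F)=\arcsin\tau_j(b)\qquad(1\le j\le d).
\]

The function $g=\arcsin$ is increasing and strictly convex on $[0,1)$. Hence
\[
 \sum_{j=1}^k\bigl[g(\tau_j(\one))-g(\tau_j(b))\bigr]
 \ge\sum_{j=1}^kg'(\tau_j(b))\bigl[\tau_j(\one)-\tau_j(b)\bigr]\ge0.
\]
The last step follows from \eqref{eq:kyfan} by summation by parts, since the weights $g'(\tau_j(b))$ are positive and decreasing in $j$. As $g(\tau_j(\one))=\pi/2-\pi j/n$, this is the stated bound. Equality requires $\tau_1(b)=\tau_1(\one)$. The Perron root of an irreducible nonnegative matrix is strictly increasing in its entries, so this forces $b=\one$.
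\end{proof}

\begin{theorem}
\label{thm:zeros}
Let $c_0,\ldots,c_d$ be positive, with $c_j^2\ge c_{j-1}c_{j+1}$ for $0<j<d$. For $1\le k\le d/2$, any $k$ zeros $z_1,\ldots,z_k$ of $\sum_jc_j(-z)^j$ satisfy
\[
 \sum_{j=1}^k\Arg z_j\le\sum_{j=1}^k\Bigl(\pi-\frac{2\pi j}{n}\Bigr).
\]
Equality is possible only if $c_0,\ldots,c_d$ is a geometric progression.
\end{theorem}
\begin{proof}
Put $\rho_j=c_{j-1}/c_j$, so that $\rho_1\le\dots\le\rho_d$, and define
\[
 R=\diag(\rho_1,\ldots,\rho_d),\qquad F=R(I-U),\qquad G=I-U^{\mathsf T}.
\]
The leading principal minors $M_h$ of the tridiagonal matrix $F+tG$ satisfy
\[
 M_0=1,\qquad M_1=\rho_1+t,\qquad
 M_h=(\rho_h+t)M_{h-1}-t\rho_{h-1}M_{h-2}.
\]
Induction gives $M_h=\rho_hM_{h-1}+t^h$, and hence $c_hM_h=\sum_{j\le h}c_jt^j$. Taking $h=d$ and $t=-z$ shows that the zeros in question are the eigenvalues of $G^{-1}F$, with the same multiplicities.

We have $G^*=I-U$ and
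\[
 R^{-1/2}FR^{-1/2}=I-U_b,\qquad b_j=\sqrt{\rho_j/\rho_{j+1}}\in(0,1].
\]
By Lemma~\ref{lem:path}, both $F$ and $G^*$ are accretive, and the $k$ largest phases of each sum to at most $\sum_{j\le k}(\pi/2-\pi j/n)$. Lemma~\ref{lem:phases}(c) gives the bound. Equality forces $b=\one$, which means that all the ratios $\rho_j$ agree.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem~\ref{thm:main}]
By Proposition~\ref{prop:reduction}, we may take $P$ irreducible. Its eigenvalues include $1$ and $k$ conjugate pairs, so $n\ge3$ and $k\le d/2$. Proposition~\ref{prop:logconcave} allows us to apply Theorem~\ref{thm:zeros} to $\Delta(-z)$. By Proposition~\ref{prop:phases}, its zeros have arguments $2\phi_j(L_0)$, and
\begin{equation}
 \sum_{j=1}^k\Bigl(\frac\pi2-\psi(\lambda_j)\Bigr)
 \le\sum_{j=1}^k\phi_j(L_0)
 \le\sum_{j=1}^k\Bigl(\frac\pi2-\frac{\pi j}{n}\Bigr).
 \label{eq:chain}
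\end{equation}
This is \eqref{eq:main}.
\end{proof}

\section{Equality and the uniform cycle}
\label{sec:equality}

Equality in the second step of \eqref{eq:chain} will show that the stationary flow follows one cycle through all states. Equality in the first step will then show that all states have the same holding probability.

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
For $(1-\alpha)I+\alpha C_n$ with $0<\alpha\le1$, the eigenvalues in the upper half-plane have angles $\pi j/n$, $1\le j<n/2$. Equality holds exactly when the first $k$ of them are chosen.

Conversely, suppose that equality holds in \eqref{eq:main}. By Proposition~\ref{prop:reduction}, $P$ is irreducible. Both steps of \eqref{eq:chain} are equalities. By Theorem~\ref{thm:zeros}, the $c_j$ form a geometric progression, and they are all equal because $c_0=c_d$. Thus $\Delta$ is a multiple of $1+t+\dots+t^{n-1}$, and
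\[
 \phi_j(L_0)=\frac\pi2-\frac{\pi j}{n}\qquad(1\le j\le d).
\]
In particular, some nonconstant vector $x$ satisfies $\Arg(x^*Lx)=\pi/2-\pi/n$.

Write $J$ as a positive combination of unit flows around simple directed cycles. On a cycle $i_0\to i_1\to\dots\to i_{\ell-1}\to i_0$, expand $x_{i_s}=\sum_{h=0}^{\ell-1}u_he^{-2\pi ihs/\ell}$. The contribution of this cycle to $x^*Lx$ is a positive multiple of
\[
 \sum_s\overline{x_{i_s}}\,(x_{i_s}-x_{i_{s+1}})
 =\ell\sum_{h=1}^{\ell-1}|u_h|^2\bigl(1-e^{-2\pi ih/\ell}\bigr).
\]
A nonzero term with index $h$ has argument $\pi/2-\pi h/\ell$, which lies in $(-\pi/2,\pi/2-\pi/n]$. The total can have argument $\pi/2-\pi/n$ only if every nonzero term has $\ell=n$ and $h=1$. On each cycle, therefore, either $x$ is constant, or the cycle has length $n$ and $x$ runs clockwise through the vertices of a regular $n$-gon. The second case occurs at least once, so the coordinates of $x$ are distinct and the first case never occurs. All cycles of the decomposition then coincide. After relabelling, $L$ is a positive multiple of $I-C_n$, and
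\[
 I-P=\diag(\alpha_0,\ldots,\alpha_{n-1})(I-C_n),\qquad0<\alpha_s\le1.
\]

Let $f_h$ be the vector with coordinates $e^{-2\pi ihs/n}$, $0\le s<n$. These vectors are orthogonal and satisfy $(I-C_n)f_h=(1-e^{-2\pi ih/n})f_h$. They diagonalise the real and imaginary parts of the form $x^*Lx$. Modulo constants, the tangent $\cot(\pi h/n)$ of the $h$th phase belongs to $f_h$, and these tangents are distinct.

Let $X$ be the matrix in \eqref{eq:compression}. Equality there gives $\phi_j(X^*LX)=\phi_j(L_0)$ for all $j\le k$. The compression thus has the largest possible sum of tangents. By the equality case of Ky Fan's principle, the columns of $X$ together with $f_0=\one$ span
\[
 \mathcal F=\operatorname{span}\{f_0,f_1,\ldots,f_k\}.
\]
Hence $\mathcal F$ is invariant under $I-P$, and $\diag(\alpha_0,\ldots,\alpha_{n-1})f_h\in\mathcal F$ for $1\le h\le k$.

Expand $(\alpha_0,\ldots,\alpha_{n-1})^{\mathsf T}=\sum_h\beta_hf_h$, with indices modulo $n$. The conditions for $f_1$ and $f_k$ place the support of $\beta$ in $\{-1,\ldots,k-1\}$ and in $\{-k,\ldots,0\}$, respectively. Since $2k<n$, these sets meet only in $\{-1,0\}$. The $\alpha_s$ are real, so $\beta_{-1}=\overline{\beta_1}=0$. All $\alpha_s$ are therefore equal to one number $\alpha$, and $P=(1-\alpha)I+\alpha C_n$.
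\end{proof}

\section{Eigenvalues beyond the boundary arcs}
\label{sec:gaps}

Theorem~\ref{thm:main} measures angles at the point $1$. To reach the other parts of the unit circle, we apply it to a power of the matrix. The next lemma shows that one power sends an entire gap to points of small angle.

\begin{lemma}
\label{lem:power}
Consider a gap of order $N\ge8$, with Farey denominators $q<s$. As $\lambda$ ranges over the gap, the points $\lambda^q$ lie on one side of the real axis and satisfy
\[
 \psi(\lambda^q)<\frac{4\pi}{N+1}.
\]
\end{lemma}
\begin{proof}
Put $m=q\lfloor N/q\rfloor$. Consecutive Farey fractions satisfy $q+s>N$ and differ by $1/(qs)$. Both $m$ and $s$ are at least $\max\{q,N-q+1\}$, so
\[
 m,s\ge\frac{N+1}{2}>4,\qquad qs\ge q(N-q+1)\ge N\ge m.
\]
Let $\zeta$ be the root of unity of order $q$ that bounds the sector. After conjugating the gap if necessary, its points have the form
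\[
 \lambda=|\lambda|\,\zeta e^{i\delta},\qquad
 0<\delta<\frac{2\pi}{qs}\le\frac{2\pi}{m}.
\]
The point $\zeta$ is a vertex of $H_m$, and $\lambda\notin H_m$. The equation of the adjacent side and the concavity of $\log\cos$ give
\[
 |\lambda|>\frac{\cos(\pi/m)}{\cos(\pi/m-\delta)}
 \ge e^{-\delta\tan(\pi/m)}.
\]
Put $w=\lambda^q$ and $y=q\delta$. Then
\begin{equation}
 w=|w|e^{iy},\qquad0<y<\frac{2\pi}{s}<\frac\pi2,\qquad
 -\log|w|<y\tan\frac\pi m.
 \label{eq:spiral}
\end{equation}
In particular, $w$ lies in the upper half-plane.

Write $\psi=\psi(w)$. The law of sines in the triangle with vertices $0,1,w$ gives $|w|=\cos\psi/\cos(\psi-y)$. Suppose that $c=\psi-y/2$ is at least $\pi/m$. For $0\le u\le y/2$,
\[
 \tan(c+u)+\tan(c-u)=\frac{\sin2c}{\cos^2c-\sin^2u}\ge2\tan c.
\]
Hence
\[
 -\log|w|=\int_{\psi-y}^{\psi}\tan u\,du\ge y\tan c\ge y\tan\frac\pi m,
\]
contrary to \eqref{eq:spiral}. Therefore $\psi<\pi/m+y/2<\pi/m+\pi/s\le4\pi/(N+1)$.
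\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gaps}]
Let $P$ have order $n$ and $k\ge1$ eigenvalues in the gap. The gap lies on one side of the real axis, so $n\ge2k+1>k+1$. This proves the bound for $N\le7$.

For $N\ge8$, the $q$th powers of these eigenvalues, or their conjugates, are $k$ eigenvalues of the stochastic matrix $P^q$ in the upper half-plane. Theorem~\ref{thm:main} and Lemma~\ref{lem:power} give
\[
 \frac{\pi k(k+1)}{2n}<\frac{4\pi k}{N+1},
\]
which is the required inequality.

For the converse, the mediant of the two Farey fractions gives a primitive root of unity of order $q+s>N$ in the open sector. It lies outside $\Theta_N$, whose points on the unit circle are roots of unity of order at most $N$. The direct sum of $k$ copies of $C_{q+s}$ has this eigenvalue $k$ times, and its order is less than $2kN$.
\end{proof}

For a nonreal eigenvalue $\lambda$ of some stochastic matrix, let $n_k(\lambda)$ be the least order of a stochastic matrix in which $\lambda$ has algebraic multiplicity at least $k$. The Karpelevi\v{c} theorem determines $n_1(\lambda)$. It now determines every $n_k(\lambda)$ up to an absolute constant factor, whatever the Jordan structure.

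\begin{corollary}
\label{cor:multiplicity}
For every such $\lambda$ and every $k\ge1$,
\[
 \frac{k+1}{8}\,n_1(\lambda)<n_k(\lambda)\le k\,n_1(\lambda).
\]
Moreover, $\lambda$ is an eigenvalue of a stochastic circulant matrix of order less than $8n_k(\lambda)/(k+1)$.
\end{corollary}
\begin{proof}
Direct sums give the upper bound. The point $\lambda$ is a root of unity or lies in the open unit disc, so there is a least $m$ with $\lambda\in H_m$. We have $m\ge3$ and $n_1(\lambda)\le m$. The segments from $0$ to the roots of unity of order at most $m-1$ lie in $H_1\cup\dots\cup H_{m-1}$. Hence $\lambda$ lies in a gap of order $m-1$, and Theorem~\ref{thm:gaps} gives $n_k(\lambda)>(k+1)m/8$.
\end{proof}

\section{Consequences for the inverse eigenvalue problem}
\label{sec:inverse}

By Proposition~\ref{prop:reduction}, inequality \eqref{eq:main} is a necessary condition on the spectrum of every nonnegative matrix, once its Perron root is scaled to $1$. Since it holds for all partial sums, it solves a whole class of extremal problems.

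\begin{corollary}
\label{cor:convex}
Let $\lambda_1,\ldots,\lambda_k$ be as in Theorem~\ref{thm:main}, numbered by increasing angle. Then $\psi(\lambda_j)\ge\pi(j+1)/(2n)$ for each $j$. For every convex nonincreasing function $f$ on $(0,\pi/2)$,
\[
 \sum_{j=1}^kf\bigl(\psi(\lambda_j)\bigr)\le\sum_{j=1}^kf\Bigl(\frac{\pi j}{n}\Bigr).
\]
\end{corollary}
\begin{proof}
The $j$th angle is at least the average of the first $j$, which gives the first bound. Let $g_j$ be the right derivative of $f$ at $\psi(\lambda_j)$, so that $g_1\le\dots\le g_k\le0$. Convexity gives
\[
 \sum_{j=1}^k\Bigl[f\Bigl(\frac{\pi j}{n}\Bigr)-f\bigl(\psi(\lambda_j)\bigr)\Bigr]
 \ge\sum_{j=1}^k(-g_j)\Bigl[\psi(\lambda_j)-\frac{\pi j}{n}\Bigr].
\]
The weights $-g_j$ are nonnegative and nonincreasing, and the partial sums of the brackets on the right are nonnegative by \eqref{eq:main}. Summation by parts shows that the right-hand side is nonnegative.
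\end{proof}

The choices $f=\cot^2$ and $f=-\log\sin$ give, for the eigenvalues of every stochastic matrix of order $n$,
\[
 \sum_{\lambda\ne1}\Bigl(\frac{\im\lambda}{1-\re\lambda}\Bigr)^2
 \le\frac{(n-1)(n-2)}{3},\qquad
 \prod_{\lambda\ne1}\frac{1-\re\lambda}{|1-\lambda|}\ge\frac{n}{2^{n-1}}.
\]
Both are equalities for $C_n$.

A \emph{rate matrix} has nonnegative off-diagonal entries and zero row sums. It generates a Markov chain in continuous time. For one prescribed nonreal eigenvalue, the Dmitriev--Dynkin theorem gives the least number of states exactly. For several, the individual requirements add up, apart from a logarithmic factor.

\begin{corollary}
\label{cor:rates}
Let $\mu_1,\ldots,\mu_k$ satisfy $\re\mu_j<0<\im\mu_j$, and put $\psi_j=\Arg\mu_j-\pi/2$. The least order $n$ of a rate matrix whose spectrum contains this list satisfies
\[
 \Bigl(1+\frac12+\dots+\frac1k\Bigr)^{-1}\sum_{j=1}^k\frac{\pi}{\psi_j}
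 \le n\le\sum_{j=1}^k\Bigl\lceil\frac{\pi}{\psi_j}\Bigr\rceil.
\]
For every $k$, the lower bound is attained by suitable lists.
\end{corollary}
\begin{proof}
If $Q$ is such a rate matrix, then $I+\varepsilon Q$ is stochastic for small $\varepsilon>0$, and $\psi(1+\varepsilon\mu_j)=\psi_j$. Corollary~\ref{cor:convex} with $f(\psi)=\pi/\psi$ gives the lower bound. It is an equality for the eigenvalues $e^{2\pi ij/n}-1$, $1\le j\le k$, of $C_n-I$, whenever $n>2k$.

For the upper bound, put $m=\lceil\pi/\psi_j\rceil\ge3$. Then $\mu_j$ is a nonnegative combination of $e^{2\pi i/m}-1$ and $e^{-2\pi i/m}-1$. It is an eigenvalue of the same combination of $C_m-I$ and $C_m^{-1}-I$. Take the direct sum of these $k$ rate matrices.
\end{proof}

\section{Remaining questions}
\label{sec:questions}

Which lists of angles actually occur in order $n$? Theorem~\ref{thm:main} gives the exact minimum of every partial sum, but it does not describe the attainable set. In particular, the infimum of the $j$th angle lies between $\pi(j+1)/(2n)$ and $\pi j/n$, and the example of order five in the introduction shows that the upper value is not always correct.

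Find the best constant in Theorem~\ref{thm:gaps}. We do not know whether $n_k(\lambda)/(k\,n_1(\lambda))$ must approach $1$ as $n_1(\lambda)$ grows.

At a root of unity other than $1$, the sharp bound on the approach angle of one eigenvalue is known; see \cite[Theorem~3.2]{VGToeplitz}. A sharp bound for the sum of $k$ such angles remains to be found. It could give exact joint conditions near the endpoints of every Karpelevi\v{c} arc.

\appendix

\section{Comparison with the trace inequalities}
\label{app:example}

The power sums $s_j$ of the spectrum of a nonnegative matrix of order $n$ satisfy
\begin{equation}
 s_j\ge0,\qquad s_j^m\le n^{m-1}s_{jm}\qquad(j\ge1,\ m\ge2),
 \label{eq:JLL}
\end{equation}
by \cite{LL,Johnson}. We give a list that meets all these conditions, has a simple dominant entry $1$, and lies in the Karpelevi\v{c} region, but violates \eqref{eq:main}.

Put $\lambda=(1+e^{2\pi i/36})/2$ and $x=|\lambda|<1$. Take the list of length $n=37$ consisting of $1,\lambda,\lambda,\overline\lambda,\overline\lambda$, eight copies of $x$, and twenty-four zeros. All entries belong to $H_{36}\subseteq\Theta_{37}$. The power sums satisfy
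\[
 1+4x^j\le s_j\le1+12x^j.
\]
For $m\ge2$, H\"older's inequality gives
\[
 s_j^m\le(1+4\cdot3x^j)^m
 \le(1+4x^{jm})\bigl(1+4\cdot3^{m/(m-1)}\bigr)^{m-1}
 \le37^{m-1}s_{jm}.
\]
Thus \eqref{eq:JLL} holds. However, $2\psi(\lambda)=\pi/18<3\pi/37$, so no nonnegative matrix has this spectrum.

By the theorem of Boyle and Handelman \cite{BH}, a self-conjugate list with a simple dominant entry $1$ and positive power sums becomes realisable after enough zeros are added. For the list above, \eqref{eq:main} shows that the resulting order is at least $54$.

\begin{thebibliography}{99}

\bibitem{BST} A. Berget, H. Spink and D. Tseng, Log-concavity of matroid $h$-vectors and mixed Eulerian numbers, \emph{Duke Math. J.} 172 (2023).

\bibitem{BH} M. Boyle and D. Handelman, The spectra of nonnegative matrices via symbolic dynamics, \emph{Ann. of Math.} 133 (1991), 249--316.

\bibitem{DD} N. Dmitriev and E. Dynkin, On characteristic roots of stochastic matrices, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 10 (1946), 167--184.

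\bibitem{EF} A. Eremenko and A. Fryntov, Remarks on the Obrechkoff inequality, \emph{Proc. Amer. Math. Soc.} 144 (2016), 703--707.

\bibitem{HMV} E. S. Hafner, K. M\'esz\'aros and A. Vidinas, Log-concavity of the Alexander polynomial, \emph{Int. Math. Res. Not.} (2024).

\bibitem{Holtz} O. Holtz, M-matrices satisfy Newton's inequalities, \emph{Proc. Amer. Math. Soc.} 133 (2005), 711--717.

\bibitem{HS} A. Horn and R. Steinberg, Eigenvalues of the unitary part of a matrix, \emph{Pacific J. Math.} 9 (1959), 541--550.

\bibitem{Ito} H. Ito, A new statement about the theorem determining the region of eigenvalues of stochastic matrices, \emph{Linear Algebra Appl.} 267 (1997), 241--246.

\bibitem{Johnson} C. R. Johnson, Row stochastic matrices similar to doubly stochastic matrices, \emph{Linear Multilinear Algebra} 10 (1981), 113--130.

\bibitem{NIEP} C. R. Johnson, C. Mariju\'an, P. Paparella and M. Pisonero, The NIEP, \emph{Oper. Theory Adv. Appl.} 267 (2018), 199--220.

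\bibitem{KMP} T. K\'alm\'an, K. M\'esz\'aros and A. Postnikov, Trapezoidal property of the generalized Alexander polynomial, preprint.

\bibitem{Karpelevic} F. I. Karpelevi\v{c}, On the characteristic roots of matrices with nonnegative elements, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 15 (1951), 361--383.

\bibitem{KS} R. B. Kellogg and A. B. Stephens, Complex eigenvalues of a non-negative matrix with a specified graph, \emph{Linear Algebra Appl.} 20 (1978), 179--187.

\bibitem{LL} R. Loewy and D. London, A note on an inverse problem for nonnegative matrices, \emph{Linear Multilinear Algebra} 6 (1978), 83--90.

\bibitem{MS} K. Murasugi and A. Stoimenow, The Alexander polynomial of planar even valence graphs, \emph{Adv. in Appl. Math.} 31 (2003), 440--462.

\bibitem{OC} C. A. O'Cinneide, Phase-type distributions and invariant polytopes, \emph{Adv. in Appl. Probab.} 23 (1991), 515--535.

\bibitem{OIK} N. Ohga, S. Ito and A. Kolchinsky, Thermodynamic bound on the asymmetry of cross-correlations, \emph{Phys. Rev. Lett.} 131 (2023), 077101.

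\bibitem{Postnikov} A. Postnikov, Permutohedra, associahedra, and beyond, \emph{Int. Math. Res. Not.} (2009), 1026--1106.

\bibitem{Schneider} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, second edition, Cambridge University Press, 2014.

\bibitem{VGToeplitz} B. Verbeken and V. Ginis, Spectra of stochastic matrices with a Toeplitz interior, arXiv:2610.42072 (2026).

\bibitem{VGSmall} B. Verbeken and V. Ginis, The nonnegative inverse eigenvalue problem in orders four and five: A constructive criterion and regions for eigenvalues ordered by modulus, arXiv:2612.06145 (2026).

\bibitem{WCKQ} D. Wang, W. Chen, S. Z. Khong and L. Qiu, On the phases of a complex matrix, \emph{Linear Algebra Appl.} 593 (2020), 152--179.

\bibitem{WCQ} D. Wang, W. Chen and L. Qiu, Synchronization of diverse agents via phase analysis, \emph{Automatica} 159 (2024).

\end{thebibliography}

\end{document}
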